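\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{a4wide,amssymb,amsmath,mathrsfs}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\TN}{\mathbb{T}_N^d}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\PX}{\cP(\cX)}
\newcommand{\PXs}{\cP_*(\cX)}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\ip}[1]{\langle #1\rangle_\pi}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

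\begin{document}

\title[Transportation metrics for discrete porous medium equations]
{Transportation metrics for discrete porous medium equations: elementary proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erbar and Maas identified discrete porous medium equations as gradient
flows for non-local transportation metrics, and showed that on the
discrete torus these metrics converge to the Wasserstein metric in the
Gromov--Hausdorff sense. We prove both theorems directly from the
definition of the metrics. The main simplification concerns the
convergence theorem, where an identity for the binomial distribution
and the Hopf--Lax formula replace all heat flow regularisation. The
argument also gives the uniform error bound $\sqrt d\,(2+\log N)/N$ on
the $d$-dimensional torus of mesh $1/N$.
\end{abstract}

\maketitle

\section{Introduction}

The law of a reversible Markov chain on a finite set evolves by the
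gradient flow of the entropy, once the probability measures are
equipped with a suitable non-local transportation metric
\cite{CHLZ,Ma,Mi}. Erbar and Maas \cite{EM} extended this to non-linear
diffusions, and so obtained a discrete version of Otto's description of
the porous medium equation \cite{O}. Their introduction states two
theorems. The first, \cite[Theorem 1.1]{EM}, is the gradient flow
structure. The second, \cite[Theorem 1.6]{EM}, says that the metrics
involved converge to the Wasserstein metric $W_2$.

Both proofs depend on earlier papers: the first on the Riemannian
structure constructed in \cite{Ma}, the second on the convergence proof
of Gigli and Maas \cite{GM}. In this note we prove the two theorems in
full generality without using any result of \cite{EM,GM,Ma}. From
optimal transport we need only linear programming duality on a finite
set.

\subsection{The setting}

Let $Q$ be the rate matrix of an irreducible Markov chain on a finite
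set $\cX$, reversible with respect to the probability measure $\pi$. Put
\[
 \Delta u(x)=\sum_{y}Q(x,y)\big(u(y)-u(x)\big),\qquad
 \ip{u,v}=\sum_x u(x)v(x)\pi(x).
\]
We write $\PX$ for the probability densities with respect to $\pi$ and
$\PXs$ for the strictly positive ones. Given a continuous symmetric
function $\theta:[0,\infty)^2\to[0,\infty)$ and $\rho\in\PX$, define
\[
 K_\rho u(x):=\sum_{y}Q(x,y)\,\theta\big(\rho(x),\rho(y)\big)\big(u(x)-u(y)\big).
\]
By reversibility, $K_\rho$ is selfadjoint on $L^2(\pi)$, with
non-negative quadratic form
\[
 \cA(\rho,u):=\ip{u,K_\rho u}
 =\frac12\sum_{x,y}\big(u(y)-u(x)\big)^2\theta\big(\rho(x),\rho(y)\big)Q(x,y)\pi(x).
\]
The non-local transportation metric of \cite{Ma,EM} is defined by
\begin{equation}\label{eq:W}
 \cW(\rho_0,\rho_1)^2:=\inf\Big\{\int_0^1\cA(\rho_t,\psi_t)\dd t\ :\
 \partial_t\rho_t=K_{\rho_t}\psi_t\ \text{ for }0<t<1\Big\}.
\end{equation}
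Here $(\rho_t)_{t\in[0,1]}$ is a $C^\infty$ curve in $\PX$ with the given
endpoints, and $t\mapsto\psi_t\in\R^\cX$ is measurable. We call the
competitors in \eqref{eq:W} \emph{admissible}.

\subsection{The gradient flow structure}

Let $\phi,f:[0,\infty)\to\R$ be continuous, and smooth on $(0,\infty)$,
with $\phi$ strictly increasing and $f$ strictly convex. As in
\cite{EM}, assume that
\begin{equation}\label{eq:theta}
 \theta(r,s)=\frac{\phi(r)-\phi(s)}{f'(r)-f'(s)}
\end{equation}
extends to a \emph{weight function}. This means that $\theta$ is
continuous, symmetric, concave and non-decreasing in each variable on
$[0,\infty)^2$, and smooth and positive on $(0,\infty)^2$. Let
$\cF(\rho)=\sum_x f(\rho(x))\pi(x)$.

\begin{theorem}\label{thm:flow}
On $\PXs$, the function $\cW$ is the distance of a Riemannian metric
for which $\operatorname{grad}\cF(\rho)=-\Delta\phi(\rho)$. Thus the
gradient flow equation of $\cF$ is
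$\partial_t\rho_t=\Delta\phi(\rho_t)$.
\end{theorem}

\begin{remark}
The algebra behind this theorem is the one-line identity
\eqref{eq:chain}. It is taken from \cite{EM}, written in the operator
form of \cite{Mi}, and we cannot shorten it. Our gain here is modest.
The identification of $\cW$ with a Riemannian distance, which
\cite{EM} quotes from \cite{Ma}, is proved in a few lines from a dual
formula for the speed and the familiar device of mixing with the
constant density.
\end{remark}

\subsection{Convergence to the Wasserstein metric}

For $N\ge3$ put $h=1/N$ and $\TN=(h\Z/\Z)^d\subset\T^d=(\R/\Z)^d$.
Consider the walk on $\TN$ that jumps to each of its $2d$ neighbours at
rate $N^2$. Let $\cW_N$ be the metric \eqref{eq:W} for this walk and for
\[
 \theta_m(r,s)=\frac{m-1}{m}\,\frac{r^m-s^m}{r^{m-1}-s^{m-1}},\qquad 0<m\le2,
\]
extended by continuity. This is \eqref{eq:theta} for $\phi(r)=r^m$ and
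$f(r)=r^m/(m-1)$. For $m=1$ it is understood as the logarithmic mean.
We identify a density $\rho$ with the measure $\mu=\rho\pi$, so that
$\cP(\TN)\subset\cP(\T^d)$. Recall that $W_2(\mu_0,\mu_1)^2$ is the
minimum of $\int\sd^2\dd\gamma$ over all couplings $\gamma$ of $\mu_0$
and $\mu_1$, where $\sd$ is the flat distance on $\T^d$.

\begin{theorem}\label{thm:GH}
Let $d\ge1$, $N\ge3$ and $0<m\le2$. For all $\mu_0,\mu_1\in\cP(\TN)$,
\begin{equation}\label{eq:main}
 \big|\cW_N(\mu_0,\mu_1)-W_2(\mu_0,\mu_1)\big|\le\frac{\sqrt d\,(2+\log N)}{N}.
\end{equation}
The Gromov--Hausdorff distance between $(\cP(\TN),\cW_N)$ and
$(\cP(\T^d),W_2)$ is at most $\sqrt d\,(3+\log N)/(2N)$, and so tends to
$0$ as $N\to\infty$.
\end{theorem}

The convergence is stated in \cite{EM} without a rate, and is obtained
there by adapting \cite{GM}. That argument regularises by the heat flow
on both tori. It uses the Benamou--Brenier formula, heat kernel bounds,
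a Poincar\'e inequality and two auxiliary discrete metrics. Gladbach,
Kopfer and Maas \cite{GKM} treat general meshes and means on convex
domains. They dispense with the discrete regularisation, but use the
continuous heat flow, a priori bounds and finite volume error
estimates. Point clouds and periodic graphs are studied in
\cite{GT,GKMP}. We do not address these more general settings.

Our proof uses only that $\theta_m$ lies between the harmonic and the
arithmetic mean. One explicit curve gives the upper bound for $\cW_N$,
and one explicit test function gives the lower bound. The measures are
never regularised, and no compactness argument is needed. We are not
aware of an earlier bound of the order \eqref{eq:main}, and we do not
claim that it is optimal.

\begin{remark}
The curve is a binomial interpolation. Such curves were studied in
connection with convexity of the entropy in \cite{GRST,HJ}, and their
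mixtures over a $W_2$-optimal coupling on $\Z$ appear in \cite{Hi}.
Upper bounds for $\cW$ were reduced to Dirac masses by convexity in
\cite{EMRic}. The harmonic mean occurs in \cite{GM}, though in the proof
of the opposite inequality. What we add is that the action of the
binomial curve for this mean can be computed exactly, and has the right
leading term.
\end{remark}

\begin{remark}
Testing a continuity equation against a solution of the Hamilton--Jacobi
equation is classical; see \cite{OV}, and \cite{EMW,GLM} for graphs. The
closest precedent for our lower bound is due to Slep\v{c}ev and Warren
\cite{SW}. They use this duality to compare $W_2$ with non-local metrics
of range $\eps$ on $\R^d$, with an error of order $\sqrt\eps$. Ishida
and Lavenant \cite{IL} use it to obtain an error of order $\sqrt h$ for
a different discretisation. Comparison with the arithmetic mean appears
in \cite{GKM,SW}. We avoid smoothing the test function by means of a
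two-sided bound on its second derivatives, which goes back to Lasry and
Lions \cite{LL}.
\end{remark}

\section{Preliminaries on the speed of a curve}

For $\rho\in\PX$ and $\sigma\in\R^\cX$ define
\begin{equation}\label{eq:dual}
 |\sigma|_\rho:=\inf\big\{c\ge0\ :\ \ip{u,\sigma}^2\le c^2\cA(\rho,u)
 \text{ for all }u\in\R^\cX\big\}\in[0,\infty].
\end{equation}
The next lemma lets us estimate $\cW$ without solving for $\psi_t$. It
allows $\rho$ to vanish at some points.

\begin{lemma}\label{lem:speed}
\begin{enumerate}
\item We have $|\sigma|_\rho<\infty$ if and only if $\sigma=K_\rho\psi$
for some $\psi$. In that case $|\sigma|_\rho^2=\cA(\rho,\psi)$.
\item Let $\rho:[a,b]\to\PX$ and $\beta:[a,b]\to(0,\infty)$ be smooth,
with $|\partial_s\rho_s|_{\rho_s}\le\beta(s)$ for $a<s<b$. Then
$\cW(\rho_a,\rho_b)\le\int_a^b\beta(s)\dd s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $|\sigma|_\rho<\infty$, then $\sigma$ is orthogonal to the kernel
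of $K_\rho$, so it lies in the range. If $\sigma=K_\rho\psi$, then
$\ip{u,\sigma}^2\le\cA(\rho,\psi)\cA(\rho,u)$ by the Cauchy--Schwarz
inequality, with equality for $u=\psi$.

(2) Let $L=\int_a^b\beta$. In the smooth parameter
$t=L^{-1}\int_a^s\beta\in[0,1]$ we have
$|\partial_t\rho_t|_{\rho_t}\le L$ for $0<t<1$. By (1), the limit
$\psi_t=\lim_{\eps\downarrow0}(K_{\rho_t}+\eps)^{-1}\partial_t\rho_t$
exists, solves $K_{\rho_t}\psi_t=\partial_t\rho_t$, and satisfies
$\cA(\rho_t,\psi_t)\le L^2$. It is measurable in $t$, being a pointwise
limit of continuous functions.
\end{proof}

\section{The porous medium equation as a gradient flow}

\begin{proof}[Proof of Theorem \ref{thm:flow}]
For $\rho\in\PXs$, the kernel of $K_\rho$ consists of the constants, by
irreducibility. So $K_\rho$ is invertible on the tangent space
$\{\sigma:\ip{\sigma,1}=0\}$, and
$g_\rho(K_\rho\psi,\sigma):=\ip{\psi,\sigma}$ defines a smooth
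Riemannian metric. Its norm is $|\cdot|_\rho$, by Lemma
\ref{lem:speed}(1). By \eqref{eq:theta},
\begin{equation}\label{eq:chain}
 K_\rho f'(\rho)=-\Delta\phi(\rho).
\end{equation}
Hence
$g_\rho(-\Delta\phi(\rho),\sigma)=\ip{f'(\rho),\sigma}=\mathrm{d}\cF_\rho(\sigma)$,
which identifies the gradient.

It remains to compare $\cW$ with the Riemannian distance $d_g$. A smooth
curve in $\PXs$ is admissible with
$\psi_t=K_{\rho_t}^{-1}\partial_t\rho_t$, so $\cW\le d_g$. Conversely,
let $(\rho_t,\psi_t)$ be admissible with endpoints in $\PXs$. For
$0<\eps<1$ the curve $\rho_t^\eps=(1-\eps)\rho_t+\eps$ lies in $\PXs$.
Since $\theta$ is concave and non-negative,
$\cA(\rho_t^\eps,\cdot)\ge(1-\eps)\cA(\rho_t,\cdot)$. Thus
\eqref{eq:dual} gives
$|\partial_t\rho^\eps_t|_{\rho^\eps_t}\le|\partial_t\rho_t|_{\rho_t}$,
and
\[
 d_g(\rho_0^\eps,\rho_1^\eps)^2\le\int_0^1\cA(\rho_t,\psi_t)\dd t .
\]
Letting $\eps\to0$ and taking the infimum, we get $d_g\le\cW$.
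\end{proof}

\section{Gromov--Hausdorff convergence with a rate}

Let $H(r,s)=2rs/(r+s)$, with $H(0,0)=0$, be the harmonic mean. It is
concave and $1$-homogeneous.

\begin{lemma}\label{lem:means}
For $0<m\le2$ and $r,s\ge0$ we have
$H(r,s)\le\theta_m(r,s)\le\frac12(r+s)$.
\end{lemma}

\begin{proof}
By symmetry and continuity we may assume $0<s<r$. Then $\theta_m(r,s)$
is the mean of $v$ under the probability measure on $[s,r]$ proportional
to $v^{m-2}\dd v$. This mean is defined for all real $m$. Its derivative
in $m$ is the covariance of the increasing functions $v$ and $\log v$,
which is non-negative. Its values at $m=-1$ and $m=2$ are the two
bounds.
\end{proof}

From now on we write everything in terms of measures. Thus
$\ip{u,\rho}=\int u\dd\mu$ and, since $\theta_m$ is $1$-homogeneous,
\begin{equation}\label{eq:torus}
 \cA(\mu,u)=\sum_{x\in\TN}\sum_{i=1}^d
 \Big(\frac{u(x+he_i)-u(x)}{h}\Big)^2\theta_m\big(\mu(x),\mu(x+he_i)\big).
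\end{equation}
Let $\cA_H$ be the same expression with $H$ in place of $\theta_m$. It
is concave in $\mu$, and $\cA_H\le\cA$. We fix
$\mu_0,\mu_1\in\cP(\TN)$, which we may assume distinct, and put
\[
 w:=W_2(\mu_0,\mu_1),\qquad \delta:=\sqrt d\,h .
\]

\subsection{The upper bound}

Let $b_{n,t}(k)=\binom nk t^k(1-t)^{n-k}$ for $0\le k\le n$, and
$j_{n,t}(k)=n\,b_{n-1,t}(k)$ for $0\le k<n$.

\begin{lemma}\label{lem:binomial}
For $n\ge0$, $0<t<1$ and $v:\{0,\dots,n\}\to\R$,
\begin{align}
 \ddt\sum_{k=0}^n v(k)\,b_{n,t}(k)
   &=\sum_{k=0}^{n-1}\big(v(k+1)-v(k)\big)\,j_{n,t}(k),\label{eq:flux}\\
 \sum_{k=0}^{n-1}\frac{j_{n,t}(k)^2}{H\big(b_{n,t}(k),b_{n,t}(k+1)\big)}
   &=n(n-1)+\frac{n}{2t(1-t)}.\label{eq:action}
\end{align}
\end{lemma}

\begin{proof}
The case $n=0$ is trivial. For $0\le k<n$ we have
\[
 j_{n,t}(k)=\frac{n-k}{1-t}\,b_{n,t}(k)=\frac{k+1}{t}\,b_{n,t}(k+1).
\]
Setting $j_{n,t}(-1)=j_{n,t}(n)=0$, we get
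$\partial_tb_{n,t}(k)=j_{n,t}(k-1)-j_{n,t}(k)$, and \eqref{eq:flux}
follows. If $B$ has law $b_{n-1,t}$, the left side of \eqref{eq:action}
equals
\[
 \frac n2\,\mathbb{E}\Big[\frac{n-B}{1-t}+\frac{B+1}{t}\Big].
\]
Now insert $\mathbb{E}B=(n-1)t$.
\end{proof}

\begin{proposition}\label{prop:upper}
We have $\cW_N(\mu_0,\mu_1)\le w+\delta\,(2+\log N)$.
\end{proposition}

\begin{proof}
Given $x,y\in\TN$, write $y=x+h\sum_i\epsilon_in_ie_i$ with signs
$\epsilon_i=\pm1$ and integers $0\le n_i\le N/2$. Then
\[
 h^2\sum_i n_i^2=\sd(x,y)^2,\qquad h^2\sum_i n_i\le\delta\,\sd(x,y).
\]
The map $k\mapsto x+h\sum_i\epsilon_ik_ie_i$ embeds the box
$\prod_i\{0,\dots,n_i\}$ as a subgraph of $\TN$. In these coordinates
put $p_t^{xy}(k)=\prod_ib_{n_i,t}(k_i)$. This curve joins the Dirac
masses at $x$ and $y$. For $u:\TN\to\R$ and $0<t<1$, \eqref{eq:flux}
gives
\[
 \ddt\int u\dd p_t^{xy}
 =\sum_{i=1}^d\ \sum_{k:\,k_i<n_i}\big(u(k+e_i)-u(k)\big)\,
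   j_{n_i,t}(k_i)\prod_{l\ne i}b_{n_l,t}(k_l).
\]
Apply the Cauchy--Schwarz inequality with the weights
\[
 H\big(p_t^{xy}(k),p_t^{xy}(k+e_i)\big)
 =H\big(b_{n_i,t}(k_i),b_{n_i,t}(k_i+1)\big)\prod_{l\ne i}b_{n_l,t}(k_l).
\]
Each factor with $l\ne i$ sums to one, so \eqref{eq:action} yields
\begin{equation}\label{eq:dirac}
 \Big(\ddt\int u\dd p_t^{xy}\Big)^2
 \le\Big(\sd(x,y)^2+\frac{\delta\,\sd(x,y)}{2t(1-t)}\Big)\cA_H(p_t^{xy},u).
\end{equation}

Let $\gamma$ be an optimal coupling of $\mu_0$ and $\mu_1$, so that
$\int\sd^2\dd\gamma=w^2$ and $\int\sd\dd\gamma\le w$. The curve
$\mu_t=\sum_{x,y}\gamma(x,y)p_t^{xy}$ is polynomial in $t$ and joins
$\mu_0$ to $\mu_1$. By concavity,
\[
 \sum_{x,y}\gamma(x,y)\cA_H(p^{xy}_t,u)\le\cA_H(\mu_t,u)\le\cA(\mu_t,u).
\]
Take square roots in \eqref{eq:dirac}, average over $\gamma$, and use
the Cauchy--Schwarz inequality again. By \eqref{eq:dual}, the result is
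\[
 |\partial_t\mu_t|_{\mu_t}^2\le w^2+\frac{\delta w}{2t(1-t)}.
\]

Substitute $t=\frac12(1-\cos s)$ with $s\in[0,\pi]$. In the parameter
$s$ the speed is at most
\[
 \beta(s):=\tfrac12\sqrt{w^2\sin^2s+2\delta w},
\]
which is smooth and positive on $[0,\pi]$. Since $w\le\sqrt d/2$, we
have $2\delta w\le\delta^2N$, and therefore
$2\beta(s)\le w\sin s+\delta\min\{1/\sin s,\sqrt N\}$. Lemma
\ref{lem:speed}(2) and the bound $\sin s\ge2s/\pi$ on $[0,\pi/2]$ give
\[
 \cW_N(\mu_0,\mu_1)
 \le w+\delta\int_0^{\pi/2}\min\Big\{\frac{\pi}{2s},\sqrt N\Big\}\dd s
 =w+\frac{\pi\delta}{4}\,(2+\log N).\qedhere
\]
\end{proof}

\subsection{The lower bound}

Linear programming duality for the transport problem on the finite set
$\TN$ provides functions $g_0,g_1:\TN\to\R$ with
\begin{equation}\label{eq:LP}
 g_1(y)-g_0(x)\le\tfrac12\sd(x,y)^2\quad\text{for all }x,y\in\TN,\qquad
 \int g_1\dd\mu_1-\int g_0\dd\mu_0=\tfrac12w^2.
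\end{equation}
We regard functions on the torus as periodic functions. For $x\in\R^d$
and $0<t\le1$ define
\[
 u_0(x):=\max_{z\in\TN}\Big\{g_1(z)-\frac{\sd(x,z)^2}{2}\Big\},\qquad
 u_t(x):=\min_{y\in\R^d}\Big\{u_0(y)+\frac{|x-y|^2}{2t}\Big\}.
\]
The function $u_0$ is periodic and $\frac12$-Lipschitz in each
coordinate. Each $u_t$ inherits both properties, since it is a minimum
of translates of $u_0$ plus constants. As $u_0$ is bounded and
Lipschitz, $u$ is continuous on $[0,1]\times\R^d$. On $\TN$ we have
$u_0\le g_0$ by \eqref{eq:LP}, and $u_1\ge g_1$ by the definition of
$u_0$. Hence
\begin{equation}\label{eq:ends}
 \tfrac12w^2\le\int u_1\dd\mu_1-\int u_0\dd\mu_0 .
\end{equation}
In what follows, $\nabla$ is the Euclidean gradient.

\begin{lemma}\label{lem:HL}
On $(0,1)\times\R^d$ the function $u$ is $C^1$ and solves
$\partial_tu_t=-\frac12|\nabla u_t|^2$. For $\mu\in\cP(\TN)$ and $0<t<1$,
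\begin{equation}\label{eq:compare}
 \cA(\mu,u_t)^{1/2}\le\|\nabla u_t\|_{L^2(\mu)}+\sqrt d\,\eta(t),
 \qquad\eta(t):=\frac12\min\Big\{1,\frac{h}{\min\{t,1-t\}}\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
The function
\[
 c(y):=u_0(y)+\tfrac12|y|^2=\max_{z\in h\Z^d}\big\{g_1(z)+y\cdot z-\tfrac12|z|^2\big\}
\]
is convex. For $0<t<1$ the function minimised in the definition of
$u_t(x)$ is therefore strictly convex. Its minimiser $y=y(t,x)$ is
unique and locally bounded, hence continuous in $(t,x)$. An increment of
$u$ between two points $(t,x)$ and $(t',x')$ lies between the
corresponding increments of $|x-y|^2/(2t)$, with $y$ frozen at either of
the two minimisers. So $u$ is $C^1$, with $\nabla u_t=(x-y)/t$ and
$\partial_tu_t=-|x-y|^2/(2t^2)$. This proves the first claim.

Next, $u_t(x)-|x|^2/(2t)$ is concave in $x$, as a minimum of affine
functions. On the other hand,
\[
 u_t(x)+\frac{|x|^2}{2(1-t)}=\min_y\Big\{c(y)+\frac{|x-(1-t)y|^2}{2t(1-t)}\Big\}
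\]
is convex in $x$, because the expression in braces is jointly convex.
Consequently
\[
 |u_t(x+v)-u_t(x)-v\cdot\nabla u_t(x)|\le\frac{|v|^2}{2\min\{t,1-t\}}
 \qquad(x,v\in\R^d).
\]
Together with the Lipschitz bound, this gives
\[
 h^{-1}|u_t(x\pm he_i)-u_t(x)|\le|\partial_iu_t(x)|+\eta(t).
\]
In \eqref{eq:torus}, bound $\theta_m$ by the arithmetic mean and collect
the terms containing $\mu(x)$. We obtain
\[
 \cA(\mu,u_t)\le\sum_{x\in\TN}\mu(x)\sum_{i=1}^d\big(|\partial_iu_t(x)|+\eta(t)\big)^2,
\]
and \eqref{eq:compare} follows from Minkowski's inequality.
\end{proof}

\begin{proposition}\label{prop:lower}
We have $w\le\cW_N(\mu_0,\mu_1)+\delta\,\big(1+\log(N/2)\big)$.
\end{proposition}

\begin{proof}
Let $(\mu_s,\psi_s)_{s\in[0,1]}$ be admissible with finite action, and
put $a(s)=\cA(\mu_s,\psi_s)^{1/2}$. For $\eps>0$ let
\[
 L=\int_0^1(a+\eps),\qquad\tau(s)=\frac1L\int_0^s(a+\eps).
\]
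Then $\tau$ is an absolutely continuous increasing bijection of $[0,1]$,
and $a\le L\tau'$ almost everywhere. The function
$s\mapsto\int u_{\tau(s)}\dd\mu_s$ is continuous on $[0,1]$ and locally
absolutely continuous on $(0,1)$. Write
$G(s)=\|\nabla u_{\tau(s)}\|_{L^2(\mu_s)}$. By Lemmas
\ref{lem:speed}(1) and \ref{lem:HL}, for almost every $s$,
\begin{align*}
 \frac{\mathrm{d}}{\mathrm{d}s}\int u_{\tau}\dd\mu_s
 &\le-\tfrac12\tau'G^2+a\,\cA(\mu_s,u_\tau)^{1/2}\\
 &\le\tau'\big(-\tfrac12G^2+LG+L\sqrt d\,\eta(\tau)\big)
 \le\tau'\big(\tfrac12L^2+L\sqrt d\,\eta(\tau)\big).
\end{align*}
Put $E=\sqrt d\int_0^1\eta(t)\dd t=\delta\,(1+\log(N/2))$. Integrating
in $s$ and using \eqref{eq:ends}, we find $w^2\le L^2+2LE$. Therefore
\[
 w\le L+E\le\Big(\int_0^1\cA(\mu_s,\psi_s)\dd s\Big)^{1/2}+\eps+E.
\]
Let $\eps\to0$ and take the infimum over admissible pairs.
\end{proof}

\subsection{Conclusion}

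\begin{proof}[Proof of Theorem \ref{thm:GH}]
Propositions \ref{prop:upper} and \ref{prop:lower} give \eqref{eq:main}.
The Gromov--Hausdorff distance is half the infimum of the distortions of
correspondences. Taking the identity, we see that $(\cP(\TN),\cW_N)$ is
within $\frac\delta2(2+\log N)$ of $(\cP(\TN),W_2)$. Moving each point
of $\T^d$ to a nearest lattice point changes any measure by at most
$\frac\delta2$ in $W_2$. So $(\cP(\TN),W_2)$ is within $\frac\delta2$ of
$(\cP(\T^d),W_2)$. Adding the two bounds completes the proof.
\end{proof}

\begin{remark}
After Lemma \ref{lem:means}, the form $\cA$ entered only through its
comparison with the forms for the harmonic and arithmetic means. Hence
\eqref{eq:main} holds for every continuous symmetric $\theta$ between
these two means, even if $\theta$ is neither concave nor homogeneous.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CHLZ} S.-N. Chow, W. Huang, Y. Li and H. Zhou,
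\emph{Fokker--Planck equations for a free energy functional or Markov
process on a graph}, Arch. Ration. Mech. Anal. 203 (2012), 969--1008.

\bibitem{EMRic} M. Erbar and J. Maas, \emph{Ricci curvature of finite
Markov chains via convexity of the entropy}, Arch. Ration. Mech. Anal.
206 (2012), 997--1038.

\bibitem{EM} M. Erbar and J. Maas, \emph{Gradient flow structures for
discrete porous medium equations}, arXiv:1212.1129.

\bibitem{EMW} M. Erbar, J. Maas and M. Wirth, \emph{On the geometry of
geodesics in discrete optimal transport}, Calc. Var. Partial
Differential Equations 58 (2019).

\bibitem{GLM} W. Gangbo, W. Li and C. Mou, \emph{Geodesics of minimal
length in the set of probability measures on graphs}, ESAIM Control
Optim. Calc. Var. 25 (2019).

\bibitem{GT} N. Garc\'ia Trillos, \emph{Gromov--Hausdorff limit of
Wasserstein spaces on point clouds}, Calc. Var. Partial Differential
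Equations 59 (2020).

\bibitem{GM} N. Gigli and J. Maas, \emph{Gromov--Hausdorff convergence
of discrete transportation metrics}, SIAM J. Math. Anal. 45 (2013),
879--899.

\bibitem{GKM} P. Gladbach, E. Kopfer and J. Maas, \emph{Scaling limits
of discrete optimal transport}, SIAM J. Math. Anal. 52 (2020);
arXiv:1809.01092.

\bibitem{GKMP} P. Gladbach, E. Kopfer, J. Maas and L. Portinale,
\emph{Homogenisation of dynamical optimal transport on periodic graphs},
Calc. Var. Partial Differential Equations 62 (2023).

\bibitem{GRST} N. Gozlan, C. Roberto, P.-M. Samson and P. Tetali,
\emph{Displacement convexity of entropy and related inequalities on
graphs}, arXiv:1207.5116.

\bibitem{Hi} E. Hillion, \emph{Entropy along $W_{1,+}$-geodesics on
graphs}, arXiv:1406.5089.

\bibitem{HJ} E. Hillion and O. Johnson, \emph{Discrete versions of the
transport equation and the Shepp--Olkin conjecture}, Ann. Probab. 44
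(2016), 276--306.

\bibitem{IL} S. Ishida and H. Lavenant, \emph{Quantitative convergence
of a discretization of dynamic optimal transport using the dual
formulation}, arXiv:2312.12213.

\bibitem{LL} J.-M. Lasry and P.-L. Lions, \emph{A remark on
regularization in Hilbert spaces}, Israel J. Math. 55 (1986), 257--266.

\bibitem{Ma} J. Maas, \emph{Gradient flows of the entropy for finite
Markov chains}, J. Funct. Anal. 261 (2011), 2250--2292.

\bibitem{Mi} A. Mielke, \emph{A gradient structure for
reaction-diffusion systems and for energy-drift-diffusion systems},
Nonlinearity 24 (2011), 1329--1346.

\bibitem{O} F. Otto, \emph{The geometry of dissipative evolution
equations: the porous medium equation}, Comm. Partial Differential
Equations 26 (2001), 101--174.

\bibitem{OV} F. Otto and C. Villani, \emph{Generalization of an
inequality by Talagrand and links with the logarithmic Sobolev
inequality}, J. Funct. Anal. 173 (2000), 361--400.

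\bibitem{SW} D. Slep\v{c}ev and A. Warren, \emph{Nonlocal Wasserstein
distance: metric and asymptotic properties}, arXiv:2209.08407.

\end{thebibliography}

\end{document}
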